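\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\h}{{\rm h}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\uapp}{u_{\rm app}}
\newcommand{\Piapp}{\Pi_{\rm app}}
\newcommand{\eqdefa}{\stackrel{\rm def}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Slowly varying inhomogeneous viscous flows]
{A short proof of global regularity for slowly varying inhomogeneous viscous flows}
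\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of J.-Y. Chemin and P. Zhang: large initial
data which vary slowly in one direction generate global smooth solutions of the
3-D inhomogeneous incompressible Navier-Stokes system. The solution is compared
with a family of 2-D flows of constant density. The difference is measured in
Morrey norms in which slowly varying functions have their two dimensional size,
and on which the density acts only through its $L^\infty$ norm. The proof also
shows that the moment conditions of the original statement and the slow
variation of the density can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with large global solutions of the inhomogeneous
incompressible Navier-Stokes system in~$\R^3$,
\begin{equation*}
{\rm (INS3D)}\quad
\left\{\begin{array}{c}
\p_t\rho+u\cdot\nabla\rho=0,\\
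\rho(\p_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation*}
where $\rho>0$ is the density, $u$ the velocity and $\Pi$ the pressure. We
write $\varrho\eqdefa\rho-1$ and $H^\infty\eqdefa\bigcap_m H^m(\R^3)$. A solution
is called \emph{smooth} on $[0,T[$ if $\varrho$ and $u$ belong to
$C^1([0,T[;H^\infty)$ and $\nabla\Pi$ to $C([0,T[;H^\infty)$. The density of such a
solution is constant along the flow of $u$, so that it keeps its initial lower
and upper bounds and
\begin{equation}\label{transport}
\|\varrho(t)\|_{L^\infty}=\|\varrho_0\|_{L^\infty}.
\end{equation}
Moreover, $\|\sqrt\rho\,u(t)\|_{L^2}$ does not increase, and the system is
invariant under the scaling
\begin{equation}\label{scaling}
(\rho,u,\Pi)(t,x)\longmapsto(\rho,\lambda u,\lambda^2\Pi)(\lambda^2t,\lambda x).
\end{equation}

The theory of strong solutions goes back to O. Lady\v zenskaja and V.
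Solonnikov~\cite{LS}. We use the local theory in the following classical form,
for which we refer to R. Danchin~\cite{D04,D06}.

\begin{thm}\label{local}
Let $\varrho_0$ and $u_0$ be in $H^\infty$, with $\inf\rho_0>0$ and $\dive u_0=0$.
Then {\rm (INS3D)} has a unique maximal smooth solution, defined on an interval
$[0,T^\star[$. If $T^\star$ is finite, then $\|(\varrho,u)(t)\|_{H^m}$ is unbounded on
$[0,T^\star[$ for some $m$.
\end{thm}

Global existence is known under various smallness conditions on the velocity;
see for instance \cite{DM13,HPZ,PZZ} and the recent work \cite{HNSWZZ}. Here we
are concerned with velocities which are not small, but vary slowly in the
vertical direction. For a function $f$ of $(x_\h,z)$ in $\R^2\times\R$, possibly
depending on time, we set
$$
[f]_\e(x_\h,x_3)\eqdefa f(x_\h,\e x_3).
$$
For $\rho\equiv1$, J.-Y. Chemin and I. Gallagher proved in \cite{CG} that
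$([v_0^\h]_\e,0)$ generates a global solution when $\e$ is small. They also checked
that these data can be arbitrarily large in $\dot B^{-1}_{\infty,\infty}$. The
inhomogeneous data
\begin{equation}\label{data}
(\rho_0,u_0)=\bigl(1+\eta[\varsigma_0]_\e,\ ([v_0^\h]_\e,0)\bigr)
\end{equation}
were treated by J.-Y. Chemin, M. Paicu and P. Zhang in \cite{CPZ} for
$\eta\le\e^\sigma$ with $\sigma>1/4$. The main theorem of J.-Y. Chemin and P. Zhang in
\cite{CZ} removes the link between the two parameters. It states that if
$\varsigma_0$ and $v_0^\h$ are in $\cS(\R^3)$, if $\dive_\h v_0^\h=0$, and if
\begin{equation}\label{moments}
\int_{\R^2}(\varsigma_0v_0^\h)(x_\h,z)\,dx_\h
=\int_{\R^2}x_j(\varsigma_0v_0^\h)(x_\h,z)\,dx_\h=0
\qquad(z\in\R,\ j=1,2),
\end{equation}
then \eqref{data} generates a unique global smooth solution for $\eta\le\eta_0$ and
$\e\le\e_0$, where $\eta_0$ and $\e_0$ are positive and depend on norms of the two
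profiles. We shall prove the following statement, which contains it.

\begin{thm}\label{main}
Let $v_0^\h=(v_0^1,v_0^2)$ be in $\cS(\R^3)$, with $\dive_\h v_0^\h=0$. There is a
positive constant $c_0$, which depends only on
$$
\cN\eqdefa\sup_{z\in\R}\ \sum_{|\alpha|\le4}
\bigl\|(1+|x_\h|)\p^\alpha v_0^\h(\cdot,z)\bigr\|_{L^2(\R^2)},
$$
with the following property. If $\e>0$ and $\varrho_0\in H^\infty$ satisfy
$$
\e+\|\varrho_0\|_{L^\infty}\le c_0,
$$
then the data $\bigl(1+\varrho_0,([v_0^\h]_\e,0)\bigr)$ generate a unique global
smooth solution of~{\rm (INS3D)}.
\end{thm}

The theorem of \cite{CZ} is the case $\varrho_0=\eta[\varsigma_0]_\e$, with
$\e_0=c_0/2$ and $\eta_0=c_0/(2+2\|\varsigma_0\|_{L^\infty})$. Hypothesis
\eqref{moments} is not needed.

Let us compare the two proofs. In \cite{CZ}, the approximate solution is built
from \emph{inhomogeneous} 2-D flows. That requires sharp decay estimates for
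these flows and for two of their derivatives in $z$, a corrector for the
pressure, anisotropic Littlewood-Paley theory, and the control of a difference
of densities which grows in time. We use none of these. (In particular, we do
not recover the sharp decay estimates, which have their own interest.) Our
approximate solution is built from \emph{homogeneous} 2-D flows, and
\eqref{transport} is the only information on the density which enters the global
estimate. Besides Theorem~\ref{local} and the usual Sobolev and product
inequalities, we quote only three classical linear results, stated at the
beginning of Section~\ref{sectStokes}.

Several ingredients come from earlier work. The approximation by 2-D flows with
a parameter is that of \cite{CG}, and Lemma~\ref{lem2D} is a variant of the
estimates proved there. Absorbing a density fluctuation which is small in
$L^\infty$ by maximal regularity is the method of R. Danchin and P. B.
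Mucha~\cite{DM13} and of J. Huang, M. Paicu and P. Zhang~\cite{HPZ}. The argument
closest to ours is that of P. B. Mucha, L. Xue and X. Zheng~\cite{MXZ}, who use
this method to prove the stability in (INS3D) of one homogeneous 2-D flow. They
need the perturbation to be small in $L^2(\R^3)$, whereas the $L^2$ norm of
$\eta[\varsigma_0]_\e$ is of size $\eta\e^{-1/2}$. Morrey spaces have been used for the
Navier-Stokes system since Y. Giga and T. Miyakawa~\cite{GM}; see P. G.
Lemari\'e-Rieusset~\cite{LR24} for space-time versions, and L. C. F. Ferreira and
D. F. Machado~\cite{FM} for (INS3D) with small data in Besov-Morrey spaces. What
we add is the observation that, with the norms of Definition~\ref{norms} and a
cut-off in time, the perturbation argument becomes uniform in~$\e$.

\smallskip
We end this section with some notation. The operators $\nh$, $\dive_\h$ and
$\Delta_\h$ act on $x_\h=(x_1,x_2)$, and $L^p_\h$ stands for $L^p(\R^2)$ in this
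variable. Multi-indices $\alpha$ refer to all three space variables. The Leray
projections in $\R^3$ and $\R^2$ are $\PP$ and $\PP_\h$. The letter $C$ denotes
constants which depend at most on the exponents involved, and $\cC_0\ge1$ denotes
constants which depend only on $\cN$.

\section{Structure of the proof and choice of the norms}\label{structure}

For each $z$, let $v(\cdot,\cdot,z)$ be the solution of the homogeneous 2-D system
\begin{equation}\label{NS2D}
\p_tv+v\cdot\nh v-\Delta_\h v+\nh P=0,\qquad\dive_\h v=0,\qquad
v|_{t=0}=v_0^\h(\cdot,z),
\end{equation}
where $P=(-\Delta_\h)^{-1}\dive_\h\dive_\h(v\otimes v)$. Fix a smooth function
$\chi:\R^+\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty[$. For a time
$T\ge1$ to be chosen later, we set $\chi_T(t)\eqdefa\chi(t/T)$ and
$$
\uapp\eqdefa\chi_T\,([v]_\e,0),\qquad\Piapp\eqdefa\chi_T\,[P]_\e .
$$
The field $\uapp$ is divergence free and equals $u_0$ at $t=0$. Thanks to the
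cut-off, no decay rate will be needed for the derivatives of $v$ in $z$. The
acceleration of $\uapp$ and its error are
$$
A\eqdefa\p_t\uapp+\uapp\cdot\nabla\uapp\andf E\eqdefa A-\Delta\uapp+\nabla\Piapp .
$$
If $(\rho,u,\Pi)$ solves (INS3D), the remainder $R\eqdefa u-\uapp$ solves the Stokes
system
\begin{equation}\label{eqR}
\p_tR-\Delta R+\nabla(\Pi-\Piapp)=F,\qquad\dive R=0,\qquad R|_{t=0}=0,
\end{equation}
with the force
\begin{equation}\label{defF}
F\eqdefa-E-\varrho A-\varrho\,\p_tR
-\rho\,\bigl(\uapp\cdot\nabla R+R\cdot\nabla\uapp+R\cdot\nabla R\bigr).
\end{equation}

In two dimensions, the energy estimate puts $v$ in $L^4$, $\nh v$ in $L^2$, and
hence $v\cdot\nh v$ in $L^{4/3}$ of space-time. The $L^p(\R^+\times\R^3)$ norm of
$[f]_\e$ contains the large factor $\e^{-1/p}$. We get rid of it by integrating over
balls and dividing by the radius.

\begin{defi}\label{norms}
For $p$ in $]1,\infty[$ and $f$ defined on $\R^+\times\R^3$, let
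$$
\|f\|_{\cM^p}\eqdefa\sup_{x_0\in\R^3,\ r>0}
\Bigl(\frac1r\int_{B(x_0,r)}\int_0^\infty|f(t,x)|^p\,dt\,dx\Bigr)^{\frac1p}.
$$
Velocities and forces are measured respectively by
\begin{align*}
\|u\|_X&\eqdefa\|u\|_{\cM^4}+\|\nabla u\|_{\cM^2}+\|u\|_{\cM^{12}}+\|\nabla u\|_{\cM^{12}},\\
\|f\|_Y&\eqdefa\|f\|_{\cM^{4/3}}+\|f\|_{\cM^6}.
\end{align*}
For a time interval $I$, we set $\|u\|_{X(I)}\eqdefa\|{\bf 1}_Iu\|_X$ and
$\|f\|_{Y(I)}\eqdefa\|{\bf 1}_If\|_Y$.
\end{defi}

The terms with exponents $4$, $2$ and $4/3$ are invariant under \eqref{scaling}.
The other ones will provide a Lipschitz bound. A ball of radius $r$ lies in a
horizontal slab of thickness $2r$, so that
\begin{equation}\label{slow}
\|[f]_\e\|_{\cM^p}\le2\sup_{z\in\R}\|f(\cdot,\cdot,z)\|_{L^p(\R^+\times\R^2)}
\quad\hbox{for all }\e>0.
\end{equation}
H\"older's inequality on each set $I\times B(x_0,r)$ gives
\begin{equation}\label{product}
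\|af\|_{Y(I)}\le\|a\|_{L^\infty}\|f\|_{Y(I)}\andf
\|u\cdot\nabla w\|_{Y(I)}\le\|u\|_{X(I)}\|w\|_{X(I)}.
\end{equation}

The proof rests on three propositions. The first one says that the error is
small, and that $\R^+$ splits into a fixed number of intervals on which $\uapp$ is
small. It is proved in Section~\ref{sectapp}, from the 2-D estimates of
Section~\ref{sect2D}.

\begin{prop}\label{propapp}
Let $0<\e\le1\le T$. Then $\uapp$ and $\Piapp$ belong to $C^1(\R^+;H^\infty)$, and
\begin{equation}\label{estE}
\|E\|_Y\le\cC_0\bigl(T^{-\frac16}+\e T\bigr),\qquad\|A\|_Y\le\cC_0T,\qquad
\|E\|_{Y(I)}\le\cC_0|I|^{\frac16}\ \hbox{ if }|I|\le1.
\end{equation}
Moreover, if $n\ge1$ and if either $|I|\le1/n$ or $I=[n,\infty[$, then
\begin{equation}\label{estuapp}
\|\uapp\|_{X(I)}\le\cC_0\bigl(n^{-\frac1{12}}+\e T\bigr).
\end{equation}
\end{prop}

The second one is a linear estimate, proved in Section~\ref{sectStokes}.

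\begin{prop}\label{propStokes}
There is an absolute constant $K\ge1$ such that, for any interval $J=[0,\tau]$ and
any $F$ in $C(J;H^\infty)$, the field $R(t)=\int_0^te^{(t-t')\Delta}\PP F(t')\,dt'$
satisfies
$$
\|R\|_{X(J)}+\|\p_tR\|_{Y(J)}+\|(R,\nabla R)\|_{L^\infty(J\times\R^3)}\le K\|F\|_{Y(J)}.
$$
\end{prop}

The third one is a standard continuation criterion. A proof is given in the
Appendix.

\begin{prop}\label{propcont}
In the setting of Theorem~{\rm\ref{local}}, if $u$ and $\nabla u$ are bounded on
$[0,T^\star[\times\R^3$, then $T^\star=\infty$.
\end{prop}

In Section~\ref{conclusion}, we derive Theorem~\ref{main} from these propositions
by a continuity argument on the single quantity $\|F\|_{Y([0,t])}$.

\section{Decay estimates for homogeneous 2D flows}\label{sect2D}

\begin{lem}\label{lem2D}
System \eqref{NS2D} has a solution $v$ in $C^1(\R^+;H^\infty)$. For all $t>0$ and all
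$z$, it satisfies
\begin{gather}
\|\p^\alpha v(t,\cdot,z)\|_{L^p_\h}\le\cC_0\quad\hbox{for }|\alpha|\le2
\hbox{ and }p\in[4/3,\infty],\label{bound2D}\\
\int_t^\infty\!\!\int_{\R^2}\bigl(|v|^4+|\nh v|^2\bigr)(t',x_\h,z)\,dx_\h\,dt'
\le\frac{\cC_0}t.\label{decay2D}
\end{gather}
\end{lem}

\begin{proof}
We regard \eqref{NS2D} as an equation on $\R^3$, namely
\begin{equation}\label{Duhamel}
v(t)=e^{t\Delta_\h}v_0^\h-\int_0^te^{(t-t')\Delta_\h}\PP_\h\dive_\h(v\otimes v)(t')\,dt'.
\end{equation}
For $m\ge2$, the space $H^m(\R^3)$ is an algebra, on which
$e^{t\Delta_\h}\PP_\h\dive_\h$ has norm at most $Ct^{-1/2}$. Picard iteration thus gives
a solution, which persists as long as its $H^m$ norm stays bounded. Its life span
does not depend on $m$, because $\|v\otimes v\|_{H^m}\le C\|v\|_{H^2}\|v\|_{H^m}$.
We now fix $z$ and set $U_m\eqdefa(\p^\alpha v)_{|\alpha|\le m}$. We shall often use
the inequality $\|f\|_{L^4_\h}^2\le C\|f\|_{L^2_\h}\|\nh f\|_{L^2_\h}$.

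\smallskip\noindent$\bullet$ \underline{The $L^2$ estimates.}
For $t_0\le t$, the energy identity reads
\begin{equation}\label{energy}
\|v(t)\|_{L^2_\h}^2+2\int_{t_0}^t\|\nh v\|_{L^2_\h}^2\,dt'=\|v(t_0)\|_{L^2_\h}^2 .
\end{equation}
If $m\ge1$ and $|\alpha|\le m$, Leibniz' formula gives
$|\p^\alpha(v\otimes v)|\le C|U_{m-1}||U_m|$. Hence
$$
\frac12\frac d{dt}\|U_m\|_{L^2_\h}^2+\|\nh U_m\|_{L^2_\h}^2
\le C\|U_{m-1}\|_{L^4_\h}\|U_m\|_{L^2_\h}^{\frac12}\|\nh U_m\|_{L^2_\h}^{\frac32},
$$
and by Young's inequality
$$
\frac d{dt}\|U_m\|_{L^2_\h}^2+\|\nh U_m\|_{L^2_\h}^2
\le C\|U_{m-1}\|_{L^2_\h}^2\|\nh U_{m-1}\|_{L^2_\h}^2\|U_m\|_{L^2_\h}^2 .
$$
Starting from \eqref{energy}, we obtain by Gronwall's lemma and induction on $m$
that
\begin{equation}\label{Hm}
\|U_m(t)\|_{L^2_\h}^2+\int_0^t\|\nh U_m\|_{L^2_\h}^2\,dt'\le B_m\|U_m(0)\|_{L^2_\h}^2,
\end{equation}
where $B_m$ depends only on $m$ and on $\sup_z\|U_m(0)\|_{L^2_\h}$. After
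integration in $z$, this bounds $\|v(t)\|_{H^m(\R^3)}$, so $v$ is global. From now
on we write $U\eqdefa U_4$. Since $H^2(\R^2)\subset L^\infty(\R^2)$, Inequality
\eqref{Hm} for $m=4$ gives \eqref{bound2D} for $p=\infty$.

\smallskip\noindent$\bullet$ \underline{The $\dot H^{-1}$ estimate.}
The divergence free condition implies
$\p^\alpha v_0^j=\dive_\h(x_j\,\p^\alpha v_0^\h)$ for $j=1,2$. Thus
$\|U(0)\|_{\dot H^{-1}_\h}\le\cC_0$. By the equation, $\p_tU$ is continuous in time with
values in $\dot H^{-1}_\h$, and
$$
\frac12\frac d{dt}\|U\|_{\dot H^{-1}_\h}^2+\|U\|_{L^2_\h}^2
\le C\|U\|_{L^4_\h}^2\|U\|_{\dot H^{-1}_\h}
\le\frac12\|U\|_{L^2_\h}^2+C\|\nh U\|_{L^2_\h}^2\|U\|_{\dot H^{-1}_\h}^2 .
$$
Gronwall's lemma and \eqref{Hm} yield
\begin{equation}\label{L2L2}
\int_0^\infty\bigl(\|U\|_{L^2_\h}^2+\|\nh U\|_{L^2_\h}^2\bigr)\,dt\le\cC_0 .
\end{equation}
As $\|v(t)\|_{L^2_\h}$ does not increase, we infer that
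$t\|v(t)\|_{L^2_\h}^2\le\cC_0$. Together with \eqref{energy} and
$\|v\|_{L^4_\h}^4\le\cC_0\|\nh v\|_{L^2_\h}^2$, this proves \eqref{decay2D}.

Finally, $e^{t\Delta_\h}\PP_\h$ is bounded on $L^{4/3}_\h$ uniformly in $t$. For
$|\alpha|\le2$, we deduce from \eqref{Duhamel} and \eqref{L2L2} that
$$
\|\p^\alpha v(t)\|_{L^{4/3}_\h}\le\bigl\|(1+|x_\h|)^{-1}\bigr\|_{L^4_\h}\,\cN
+C\int_0^\infty\|U\|_{L^4_\h}\|\nh U\|_{L^2_\h}\,dt'\le\cC_0 .
$$
The remaining cases of \eqref{bound2D} follow from H\"older's inequality.
\end{proof}

\section{Estimates of $\uapp$ and of the error term}\label{sectapp}

\begin{proof}[Proof of Proposition~\ref{propapp}]
The regularity of $\uapp$ and $\Piapp$ follows from that of $v$. System
\eqref{NS2D} gives
\begin{align*}
A&=\bigl[\bigl(\chi_T'v+\chi_T\p_tv+\chi_T^2\,v\cdot\nh v,\ 0\bigr)\bigr]_\e,\\
E&=\bigl[\bigl(\chi_T'v+(\chi_T^2-\chi_T)\,v\cdot\nh v-\e^2\chi_T\p_z^2v,\
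\e\chi_T\p_zP\bigr)\bigr]_\e .
\end{align*}
By \eqref{slow}, it is enough to estimate the profiles in $L^p(\R^+\times\R^2)$,
uniformly in $z$. Let $p$ be $4/3$ or $6$. By \eqref{bound2D} and the boundedness
of the Riesz transforms, the functions
$$
v,\qquad v\cdot\nh v,\qquad\p_z^2v,\qquad\p_zP,\qquad
\p_tv=\Delta_\h v-\PP_\h(v\cdot\nh v)
$$
are bounded by $\cC_0$ in $L^p_\h$ for all $t$ and $z$. Integrating over $[0,2T]$,
or over $I$, we get the last two inequalities of \eqref{estE}. In the same way,
the two terms of $E$ which carry a factor $\e$ contribute at most $\cC_0\e T$ to
$\|E\|_Y$, and $\chi_T'v$ contributes at most
$\cC_0T^{-1+1/p}\le\cC_0T^{-1/4}$.

Now let $\Phi\eqdefa|v|^4+|\nh v|^2+|v|^{12}+|\nh v|^{12}$. Since $v$ and $\nh v$ are
bounded by $\cC_0$, Lemma~\ref{lem2D} gives
\begin{equation}\label{Phi}
\int_{\R^2}\Phi\,dx_\h\le\cC_0\andf
\int_t^\infty\!\!\int_{\R^2}\Phi\,dx_\h\,dt'\le\frac{\cC_0}t.
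\end{equation}
Young's inequality implies $|v\cdot\nh v|^p\le\Phi$, and $\chi_T^2-\chi_T$ vanishes on
$[0,T]$. Thus the remaining term of $E$ contributes at most
$\cC_0T^{-1/p}\le\cC_0T^{-1/6}$. This proves \eqref{estE}.

If $|I|\le1/n$ or $I=[n,\infty[$, then \eqref{Phi} gives
$\int_I\int_{\R^2}\Phi\,dx_\h\,dt\le\cC_0/n$. So $\uapp$ and $\nh\uapp$ contribute at
most $\cC_0n^{-1/12}$ to $\|\uapp\|_{X(I)}$. By \eqref{bound2D}, the derivative
$\p_3\uapp=\e\chi_T([\p_zv]_\e,0)$ contributes at most $\cC_0\e T$. This proves
\eqref{estuapp}.
\end{proof}

\section{The Stokes system in terms of Morrey norms}\label{sectStokes}

Let us write $\cD g(t)\eqdefa\int_0^te^{(t-t')\Delta}g(t')\,dt'$ and, for a function
$\varphi$ on $\R^3$,
$$
\|\varphi\|_{M^p}\eqdefa\sup_{x_0,r}
\Bigl(\frac1r\int_{B(x_0,r)}|\varphi|^p\,dx\Bigr)^{\frac1p}.
$$
We use the following classical results, in which $1<p<\infty$.
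\begin{itemize}
\item[(a)] \emph{The Calder\'on-Zygmund theorem} \cite[Chapters II and III]{Stein}.
The Riesz transforms, and hence the Leray projection, are bounded on $L^p(\R^d)$.
Away from the origin, the convolution kernel of $\PP$ is a function bounded by
$C|x|^{-3}$.
\item[(b)] \emph{Maximal regularity for the heat equation} \cite[Chapter 7]{LR02}.
The operator $\Delta\cD$ is bounded on $L^p(\R^+\times\R^3)$.
\item[(c)] \emph{The Sobolev inequality of D. R. Adams} \cite{Adams,CF}. If
$p<q<\infty$ and $s=2/p-2/q$, then
$\bigl\||\cdot|^{s-3}*\varphi\bigr\|_{M^q}\le C\|\varphi\|_{M^p}$.
\end{itemize}

We always integrate in time first. Set
$|g|_p(x)\eqdefa\|g(\cdot,x)\|_{L^p(\R^+)}$, so that
$\|g\|_{\cM^p}=\||g|_p\|_{M^p}$. For $\sigma$ and $\lambda$ positive, H\"older's
inequality on $B(x,\lambda)$ gives
\begin{equation}\label{shell}
\int_{\lambda/2\le|x-y|<\lambda}\frac{|g|_p(y)}{|x-y|^\sigma}\,dy
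\le C\lambda^{3-\sigma-\frac2p}\|g\|_{\cM^p}.
\end{equation}
The heat kernel $\Gamma$ satisfies
$|\nabla^j\Gamma(t,x)|\le C(\sqrt t+|x|)^{-3-j}$, and therefore
$|\nabla^j\Gamma|_m(x)\le C|x|^{-3-j+2/m}$ for $m\ge1$. Let $\star$ be the
convolution in space-time, functions being extended by zero to negative times.
Minkowski's inequality, and Young's inequality in time with $1/m=1+1/q-1/p$, give
for $1<p\le q\le\infty$
\begin{equation}\label{kernel}
\bigl|\,|\nabla^j\Gamma|\star|g|\,\bigr|_q(x)
\le C\int_{\R^3}\frac{|g|_p(y)}{|x-y|^{1+j+\frac2p-\frac2q}}\,dy .
\end{equation}

The next lemma follows from the usual splitting argument for singular integrals
on Morrey spaces (see J. Peetre~\cite{Peetre}).

\begin{lem}\label{lemCZ}
For $g$ in $L^2(\R^+\times\R^3)$ and $p$ in $]1,\infty[$, we have
$$
\|\PP g\|_{\cM^p}+\|\Delta\cD g\|_{\cM^p}\le C\|g\|_{\cM^p}.
$$
\end{lem}

\begin{proof}
Let $S$ be $\PP$ or $\Delta\cD$. Given a ball $B=B(x_0,r)$, we write $g=g_1+g_2$ with
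$g_1={\bf 1}_{B(x_0,2r)}\,g$. By (a) or (b),
$$
\int_B|Sg_1|_p^p\,dx\le C\|g_1\|_{L^p(\R^+\times\R^3)}^p\le Cr\|g\|_{\cM^p}^p .
$$
On $\R^+\times B$, the function $Sg_2$ is obtained by integration against the
kernel of $S$. We use (a) if $S=\PP$, and \eqref{kernel} with $j=2$ and $q=p$ if
$S=\Delta\cD$. Together with \eqref{shell}, this gives for $x$ in $B$
$$
|Sg_2|_p(x)\le C\int_{|x-y|\ge r}\frac{|g|_p(y)}{|x-y|^3}\,dy
\le C\sum_{k\ge1}(2^kr)^{-\frac2p}\|g\|_{\cM^p}\le Cr^{-\frac2p}\|g\|_{\cM^p}.
$$
Hence $\int_B|Sg_2|_p^p\,dx\le Cr\|g\|_{\cM^p}^p$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propStokes}]
We extend $F$ by zero for $t>\tau$ and set $G\eqdefa\PP F$. Then $R=\cD G$ and
$\p_tR=\Delta\cD G+G$, so that Lemma~\ref{lemCZ} gives
$$
\|G\|_Y+\|\p_tR\|_Y\le C\|F\|_Y .
$$
For $j$ in $\{0,1\}$, we have $|\nabla^jR|\le|\nabla^j\Gamma|\star|G|$. Inequality
\eqref{kernel}, with $p=4/3$ and with $(j,q)$ equal to $(0,4)$ and to $(1,2)$, gives
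$$
|R|_4\le C\,|\cdot|^{-2}*|G|_{4/3}\andf
|\nabla R|_2\le C\,|\cdot|^{-\frac52}*|G|_{4/3}.
$$
Applying (c) with $s=1$ and with $s=1/2$, we obtain
$$
\|R\|_{\cM^4}+\|\nabla R\|_{\cM^2}\le C\|G\|_{\cM^{4/3}} .
$$
Next, we fix $x$ and split $G$ into its parts inside and outside $B(x,1)$. We
apply \eqref{kernel} with $q=\infty$, taking $p=6$ for the first part and $p=4/3$ for
the second. By \eqref{shell}, the shell of radius $\lambda=2^k$ contributes at most
$C\lambda^{2-j-4/p}\|G\|_{\cM^p}$. Thus, for $j$ in $\{0,1\}$,
$$
|\nabla^jR|_\infty(x)\le C\sum_{k\le0}2^{k(\frac43-j)}\|G\|_{\cM^6}
+C\sum_{k\ge1}2^{-k(1+j)}\|G\|_{\cM^{4/3}}\le C\|G\|_Y .
$$
The bounds in $\cM^{12}$ now follow from the inequality
$\|f\|_{\cM^{12}}^{12}\le\|f\|_{L^\infty}^{12-q}\|f\|_{\cM^q}^q$, used with $q=4$ for $R$
and with $q=2$ for $\nabla R$.
\end{proof}

\section{End of the proof of the main theorem}\label{conclusion}

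\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cC_0$ and $K$ be the constants of Propositions~\ref{propapp}
and~\ref{propStokes}, and let $\kappa\eqdefa1/(20K)$. We fix an integer $n\ge1$ such
that $\cC_0n^{-1/12}\le\kappa/2$, and we set
$$
N\eqdefa n^2+1,\qquad\delta\eqdefa2^{-N-5}K^{-2},\qquad
c_0\eqdefa\Bigl(\frac\delta{2\cC_0}\Bigr)^7 .
$$
These numbers depend only on $\cN$, and $c_0\le\delta\le\kappa$. Let
$t_k\eqdefa k/n$ for $0\le k<N$, and $t_N\eqdefa\infty$.

Assume that $\mu\eqdefa\e+\|\varrho_0\|_{L^\infty}\le c_0$, and choose
$T\eqdefa\mu^{-6/7}$. Then $T^{-1/6}=\mu T=\mu^{1/7}\le\delta/(2\cC_0)$, and
Proposition~\ref{propapp} gives
\begin{equation}\label{small}
\|E\|_Y+\|\varrho_0\|_{L^\infty}\|A\|_Y\le\delta\andf
\|\uapp\|_{X([t_{k-1},t_k[)}\le\kappa\quad\hbox{for }1\le k\le N .
\end{equation}

Let $(\rho,u,\Pi)$ be the maximal smooth solution given by Theorem~\ref{local}. By
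\eqref{transport}, we have $|\varrho|\le\kappa$ and $\rho\le2$. With $F$ given by
\eqref{defF}, we define for $t<T^\star$
$$
y(t)\eqdefa\|F\|_{Y([0,t])}.
$$
This function is nondecreasing and $y(0)=0$. Let us check that it is finite and
continuous. The field $F+E$ is a finite sum of products of at least two elements
of $C([0,T^\star[;H^\infty)$. It is thus bounded in $L^1\cap L^\infty(\R^3)$ on each
interval $[0,\tau]$ with $\tau<T^\star$. Treating separately the radii $r\ge1$ and
$r<1$, we see that
$$
\|{\bf 1}_Ig\|_{\cM^p}\le C|I|^{\frac1p}\sup_{t\in I}\|g(t)\|_{L^p\cap L^\infty}.
$$
With the last inequality of \eqref{estE}, this gives $\|F\|_{Y(I)}=O(|I|^{1/6})$
uniformly for $I\subset[0,\tau]$, whence the claim.

By \eqref{eqR} and Proposition~\ref{propStokes}, we have
\begin{equation}\label{RbyF}
\|R\|_{X([0,t])}+\|\p_tR\|_{Y([0,t])}+\|(R,\nabla R)\|_{L^\infty([0,t]\times\R^3)}
\le Ky(t).
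\end{equation}
Let $t<T^\star$ be such that $t_{k-1}\le t\le t_k$. We estimate the terms of
\eqref{defF} on $[t_{k-1},t]$ by means of \eqref{product}, \eqref{small} and
\eqref{RbyF}. This yields
\begin{align*}
y(t)&\le y(t_{k-1})+\|F\|_{Y([t_{k-1},t])}\\
&\le y(t_{k-1})+\delta+\kappa Ky(t)+2\bigl(2\kappa Ky(t)+K^2y(t)^2\bigr)\\
&=y(t_{k-1})+\delta+\frac14\,y(t)+2K^2y(t)^2 .
\end{align*}
Let $\overline T\eqdefa\sup\{t<T^\star\,/\ y(t)\le1/(8K^2)\}$. If $t<\overline T$, the
last term is at most $y(t)/4$, so that $y(t)\le2y(t_{k-1})+2\delta$. By induction on
$k$, we get
$$
y(t)\le(2^{k+1}-2)\,\delta\le2^{N+1}\delta=\frac1{16K^2}
\quad\hbox{for }t<\overline T\hbox{ with }t_{k-1}\le t\le t_k .
$$
Since $y$ is continuous, this forces $\overline T=T^\star$. By \eqref{RbyF} and
\eqref{bound2D}, the field $u=\uapp+R$ and its gradient are then bounded on
$[0,T^\star[\times\R^3$, and Proposition~\ref{propcont} gives $T^\star=\infty$.
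Uniqueness is part of Theorem~\ref{local}.
\end{proof}

\appendix
\section{The proof of Proposition~\ref{propcont}}

We recall the product and commutator inequalities \cite[Chapter 3]{MB}: for
$|\alpha|\le m$,
\begin{align}
\|\p^\alpha(fg)\|_{L^2}
&\le C\bigl(\|f\|_{L^\infty}\|g\|_{H^m}+\|g\|_{L^\infty}\|f\|_{H^m}\bigr),\label{Moser1}\\
\|[\p^\alpha,f]g\|_{L^2}
&\le C\bigl(\|\nabla f\|_{L^\infty}\|g\|_{H^{m-1}}+\|g\|_{L^\infty}\|f\|_{H^m}\bigr).
\label{Moser2}
\end{align}

Assume that $T^\star$ is finite. Below, the constants implied by $\lesssim$ may
depend on $m$ and on the solution, but not on $t<T^\star$. The density stays
between two positive constants, and $\|u\|_{L^2}\lesssim1$ by the energy estimate.
As $\nabla u$ is bounded, the transport equation gives
$\|\nabla\rho\|_{L^\infty}\lesssim1$. For $m\ge0$, let
$$
Z_m\eqdefa1+\|\nabla u\|_{H^m}^2+\|\varrho\|_{H^{m+1}}^2\andf
D_m\eqdefa\sum_{|\alpha|\le m}\|\sqrt\rho\,\p^\alpha\p_tu\|_{L^2}^2,
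$$
and let $D_{-1}\eqdefa0$. The transport equation and \eqref{Moser2} give
$\frac d{dt}\|\varrho\|_{H^{m+1}}^2\lesssim Z_m$. For $|\alpha|\le m$, we apply
$\p^\alpha$ to the momentum equation and take the scalar product with the
divergence free field $\p^\alpha\p_tu$. We obtain
$$
\frac d{dt}\|\nabla\p^\alpha u\|_{L^2}^2+\|\sqrt\rho\,\p^\alpha\p_tu\|_{L^2}^2
\lesssim\|\p^\alpha(\rho\,u\cdot\nabla u)\|_{L^2}^2+\|[\p^\alpha,\rho]\p_tu\|_{L^2}^2 .
$$
By \eqref{Moser1}, the first term on the right is $\lesssim Z_m$. The commutator
is a linear combination of the terms $\p^\beta\varrho\,\p^{\alpha-\beta}\p_tu$ with
$0\ne\beta\le\alpha$. If $|\beta|=1$, the $L^2$ norm of such a term is
$\lesssim D_{m-1}^{1/2}$. If $|\beta|\ge2$, the embedding $H^1\subset L^4$ shows that
it is at most
$$
\|\p^\beta\varrho\|_{L^4}\|\p^{\alpha-\beta}\p_tu\|_{L^4}
\lesssim\|\varrho\|_{H^{m+1}}\|\p_tu\|_{H^{m-1}}\lesssim Z_m^{\frac12}D_{m-1}^{\frac12}.
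$$
Summing over $\alpha$, we get
$$
\frac d{dt}Z_m+D_m\lesssim(1+D_{m-1})Z_m .
$$
By Gronwall's lemma and induction on $m$, every $Z_m$ is bounded and every $D_m$
is integrable on $[0,T^\star[$. All the Sobolev norms of $(\varrho,u)$ are therefore
bounded, which contradicts Theorem~\ref{local}. \qed

\end{document}
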